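\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\m}{\mathfrak m}
\newcommand{\oX}{\overline X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\hgt}{ht}

\title{Cohomology of line bundles on compactifications of reductive groups in arbitrary characteristic}
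\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group. Over $\mathbb C$, a theorem of Tchoudjem \cite[Thm.~2.1]{T1} decomposes the cohomology of every line bundle $\cL$ on an equivariant compactification $X$ of $G$ into simple modules. It can be read as follows: $H^*(X,\cL)$ is the sum, over all weights $\nu$, of the products
\[
H^*(C(\nu))\otimes H^*(Y,\cL_\nu).
\]
Here $C(\nu)$ is a simplicial cochain complex built from the fan of $X$, and $Y$ is the flag variety of $G\times G$, so that the second factor is given by the Borel--Weil--Bott theorem. The purpose of this paper is to extend this description to every field, and to $\Z$.

One would like the same sum to give the answer in characteristic $p>0$. We show that it does so, for all line bundles on a given regular compactification, if and only if every simple factor of $G$ has type $A_1$ (Theorem~\ref{thm:fail}). The correct statement, Theorem~\ref{thm:main}, has one more ingredient: a differential on $\bigoplus_\nu H^*(Y,\cL_\nu)$ which depends neither on $X$ nor on $\cL$. Twisting the complexes $C(\nu)$ by this single differential computes the cohomology of all line bundles on all regular embeddings of $G$, complete or not. In characteristic $0$ the differential vanishes by parity, and Tchoudjem's theorem follows.

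Several explicit results follow in every characteristic. The groups $H^0$, $H^1$, $H^2$ always have good filtrations, with multiplicities given by the toric formula. On the wonderful compactification, $H^1$ and $H^2$ vanish, and the non-vanishing of $H^3$ does not depend on the characteristic. There the complex formula holds unchanged whenever $|\la\lambda+\rho,\gamma^\vee\ra|\le p$ for all roots $\gamma$.

Our differential is constructed by a recursion, and we have no closed formula for it. Nor do we compute $H^*(Y,\cL_\nu)$ in characteristic $p$, which is a well-known open problem. That problem cannot be avoided here: its solution for all regular weights can be read off from the cohomology of the wonderful compactification (Theorem~\ref{thm:wond}(d)).

The proof in \cite{T1} applies Kempf's Grothendieck--Cousin complex \cite{Ke} to the orbits of a Borel subgroup, and separates its terms by central characters, which needs characteristic $0$. We use the orbits of $G\times G$ instead. We compute the resulting terms on open subsets of the Vinberg monoid, where Kempf's vanishing theorem suffices. The differential then comes from the standard procedure for lifting a complex along nilpotent thickenings.

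For tori the result is due to Demazure \cite{De}. The complex wonderful case was found independently by Kato \cite{Ka}. In characteristic $0$, later work treats wonderful varieties of minimal rank \cite{T2}, complete symmetric varieties \cite{T3} and horospherical varieties \cite{DN}. In characteristic $p$, the earlier results known to us concern global sections and the vanishing theorems given by Frobenius splitting \cite{St,DS,BP,Ri,BK}. We use one of them, Strickland's theorem.

\section*{Notation}

The base ring $k$ is either $\Z$ or a field of characteristic $p\ge0$. Let $G$ be a split connected reductive group over $k$, with maximal torus $T$ and opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Let $\Delta$ be the set of simple roots, $W$ the Weyl group, $l$ its length function, $\rho$ half the sum of the positive roots, and $w*\nu=w(\nu+\rho)-\rho$.

Fix a central isogeny $\widetilde G\to G$, where $\widetilde G$ is the product of a simply connected semisimple group and a split torus. Put $\bG=\widetilde G\times\widetilde G$ and $\bT=\widetilde T\times\widetilde T$. Let $\cX\subset\Lambda$ be the character lattices of $T$ and $\widetilde T$. Let $\Lambda^+$ be the set of dominant weights, $\omega_\alpha$ the fundamental weights, and $|\cdot|$ a $W$-invariant Euclidean norm. We write $\nu'\le\nu$ if $\nu-\nu'$ is a sum of simple roots, and $\hgt(\nu-\nu')$ for the number of terms. Finally, we put
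\[
J(\nu)=\{\alpha\in\Delta:\la\nu,\alpha^\vee\ra<0\},\qquad
\nu'\preceq\nu\iff \nu'\le\nu\ \text{ and }\ J(\nu')\subset J(\nu).
\]

\section{Background on group compactifications}

\subsection{The flag variety}

Let $Y=G/B^-\times G/B$, and let $\cL_\nu$ be the $\bG$-linearized line bundle on $Y$ with fibre $(\nu,-\nu)$ at the base point. Suppose in this subsection that $k$ is a field. Write $H^a(\nu)$ for the cohomology on the first factor, and $L(\mu)$ for the simple module of highest weight $\mu$. Then
\[
H^i(Y,\cL_\nu)=\bigoplus_{a+b=i}H^a(\nu)\boxtimes H^b(\nu)^\iota ,
\]
where $\iota$ is the twist by a Chevalley involution, so that $L(\mu)^\iota=L(\mu)^*$. Call $\nu$ \emph{small} if $p=0$, or if $|\la\nu+\rho,\gamma^\vee\ra|\le p$ for all roots $\gamma$. We use the following facts.

\begin{itemize}
\item[(F1)] $H^0(\nu)\neq0$ if and only if $\nu$ is dominant, and then $H^a(\nu)=0$ for $a>0$. If $\la\nu+\rho,\alpha^\vee\ra=0$ for some $\alpha\in\Delta$, then $H^*(\nu)=0$ \cite[II.2.6, 4.5, 5.4]{J}.
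\item[(F2)] If $\nu$ is small, then $H^*(\nu)=0$ unless $\nu=w*\mu$ with $\mu$ dominant. In that case $H^*(\nu)$ is $H^0(\mu)=L(\mu)$, placed in degree $l(w)$ \cite[II.5.5, 5.6]{J}.
\item[(F3)] If $L(\mu)$ is a composition factor of $H^*(\nu)$, then $|\mu+\rho|\le|\nu+\rho|$. It occurs exactly once in $H^*(w*\mu)$, in degree $l(w)$. This follows from Andersen's strong linkage principle \cite[II.6.13--6.16]{J}.
\item[(F4)] $H^1(-\alpha)=k$ for $\alpha\in\Delta$. If $p>0$, then $H^1(-p^n\alpha)\ne0$ for all $n$, because flag varieties are Frobenius split \cite[\S2.2]{BK}.
\end{itemize}

\subsection{The wonderful compactification}

Let $\oX$ be the wonderful compactification of the adjoint group of $G$. It is smooth and projective, and comes by base change from $\Z$ \cite{Li1,N}. The following properties are standard \cite{DP,St,DS}, \cite[\S6.1]{BK}.

\begin{itemize}
\item[(W1)] The boundary consists of smooth divisors $D_\alpha$ ($\alpha\in\Delta$) with normal crossings, whose intersection is $Y$. There is an open cell $U\times U^-\times\mathbb A^\Delta$. If $P$ is the minimal parabolic subgroup attached to $\alpha$, then $\bigcap_{\beta\neq\alpha}D_\beta$ is a homogeneous bundle over $G/P^-\times G/P$. Its fibre is the compactification $\PP^3$ of $PGL_2$.
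\item[(W2)] The $\cL_\lambda$ extend, compatibly with tensor products, to $\bG$-linearized line bundles on $\oX$. We have $\cL_\alpha=\cO(D_\alpha)$, with an invariant canonical section $t_\alpha$. The bundle $\cL_\lambda$ is globally generated if $\lambda$ is dominant, and ample if $\lambda$ is regular dominant.
\item[(W3)] (Strickland.) If $\mu$ is dominant, then $\cL_\mu$ has no higher cohomology on $\oX$, and the restriction $H^0(\oX,\cL_\mu)\to H^0(Y,\cL_\mu)$ is onto.
\end{itemize}
The cohomological statements over $\Z$, and Kempf's vanishing theorem, follow from those over fields by base change. Put
\[
\cA=\bigoplus_{\lambda\in\Lambda}\cL_\lambda,\qquad R=H^0(\oX,\cA),\qquad S=k[t_\alpha:\alpha\in\Delta],\qquad \m=(t_\alpha:\alpha\in\Delta).
\]
These are graded by $\Lambda$, and $t^\gamma\in S$ denotes the monomial of degree $\gamma$. The scheme $\Spec R$ is the Vinberg monoid, up to a central torus \cite{Br}. The next lemma is well known over fields (see \cite{BP}, \cite[\S6.1]{BK}).

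\begin{lem}\label{lem:free}
$R$ is a free $S$-module, and $R/\m R=\bigoplus_{\mu\in\Lambda^+}H^0(Y,\cL_\mu)$.
\end{lem}

\begin{proof}
Filter $R_\lambda$ by the order of vanishing along $Y$. The filtration is separated, and its $n$-th quotient embeds in $\bigoplus_{\hgt\gamma=n}t^\gamma H^0(Y,\cL_{\lambda-\gamma})$, which is zero for large $n$. By (W3) we can lift a basis of each $H^0(Y,\cL_\mu)$ to $R_\mu$. The products of these lifts with monomials give bases of all the quotients, hence a $k$-basis of $R$.
\end{proof}

If $g\in R$ has regular dominant degree, then the open set $\oX_g=\{g\ne0\}$ is affine and $\Gamma(\oX_g,\cA)=R_g$. In particular $\cA$ is flat over $S$.

\subsection{Convex sets of weights}

Call $\Sigma\subset\Lambda$ \emph{convex} if $\nu''\le\nu'\le\nu$ and $\nu,\nu''\in\Sigma$ imply $\nu'\in\Sigma$. Let $k[\Sigma]$ then be the graded $S$-module with $k$-basis $e_\nu$ ($\nu\in\Sigma$), where $e_\nu$ has degree $-\nu$. The action is $t^\gamma e_\nu=e_{\nu-\gamma}$ if $\nu-\gamma\in\Sigma$, and $t^\gamma e_\nu=0$ otherwise. For a graded $S$-module or sheaf $M$, put
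\[
M\la\Sigma\ra=(M\otimes_Sk[\Sigma])_0 .
\]
Thus $M\la\{\nu\}\ra=(M/\m M)_\nu$. If $M$ is flat and $\Sigma'$ is a lower subset of $(\Sigma,\le)$, there is an exact sequence
\begin{equation}\label{eq:ses}
0\to M\la\Sigma'\ra\to M\la\Sigma\ra\to M\la\Sigma\setminus\Sigma'\ra\to0 .
\end{equation}

Let $I\subset\Delta$. Call a convex set $\Sigma$ \emph{$I$-bounded} if every $t_\alpha$ with $\alpha\in I$ is locally nilpotent on $k[\Sigma]$. Convex subsets inherit this property. Let $\eta_I$ be the sum of the positive coroots of the Levi subgroup with simple roots $\Delta\setminus I$. Then $\la\beta,\eta_I\ra=2$ for $\beta\in\Delta\setminus I$, and $\la\omega_\alpha,\eta_I\ra=0$ for $\alpha\in I$.

\begin{lem}\label{lem:fin}
If $\Sigma$ is $I$-bounded and has a greatest element $\xi$, then only finitely many $\nu\in\Sigma$ satisfy $J(\nu)\subset I$.
\end{lem}

\begin{proof}
Write $\nu=\xi-\sum c_\alpha\alpha$. The $c_\alpha$ with $\alpha\in I$ are bounded by hypothesis. If $J(\nu)\subset I$, then $\la\nu,\eta_I\ra\ge0$, which bounds the others.
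\end{proof}

\subsection{Regular embeddings and their line bundles}

Let $\cE$ be a smooth fan for $T$ whose support $|\cE|$ lies in the positive Weyl chamber $\mathcal C^+$. We identify its rays with their primitive generators $n$. The simple roots define a morphism from the toric scheme $Z$ of $\cE$ to $\mathbb A^\Delta=\Spec S$. The \emph{regular embedding} of $G$ with fan $\cE$ is
\[
X=\bigl(\Spec_{\oX}\cA\times_{\mathbb A^\Delta}Z\bigr)/\widetilde T\ \xrightarrow{\ \pi\ }\ \oX .
\]
This presentation goes back to Vinberg and to Martens--Thaddeus \cite{MT}; for integral models see \cite{Li2,N}. Concretely, $X$ is glued from the $\oX$-affine schemes
\[
X_\sigma=\Spec_{\oX}\cA\la\{\nu\in\cX:\nu|_\sigma\le0\}\ra\qquad(\sigma\in\cE).
\]
The preimage of the open cell is $U\times U^-\times Z$, and $X$ is complete exactly when $|\cE|=\mathcal C^+$. Over an algebraically closed field these are all the smooth toroidal embeddings of $G$ \cite[6.2.3, 6.2.4]{BK}. The complete ones are the regular compactifications of \cite{T1}.

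The symbol $h$ will stand for a function on $|\cE|$ together with a coset of $\cX$ in $\Lambda$, written $h+\cX$. We require that $h$ agree on each cone with an element of this coset. Then $h$ defines a line bundle $\cO_Z(h)$ and a $\bG$-linearized line bundle $\cL_h$ on $X$ by
\[
\Gamma(Z_\sigma,\cO_Z(h))=k[\Pi_\sigma],\qquad \pi_*(\cL_h|_{X_\sigma})=\cA\la\Pi_\sigma\ra,\qquad
\Pi_\sigma=\{\nu\in h+\cX:\nu|_\sigma\le h|_\sigma\}.
\]
Over an algebraically closed field, every line bundle on $X$ is some $\cL_h$. Indeed the Picard group is generated by the boundary divisors and the $\pi^*\cL_{\omega_\alpha}$.

\section{Description of the cohomology of line bundles}

We state the main theorem for regular embeddings and then draw its consequences. Over an algebraically closed field, every normal embedding of $G$ has a rational resolution by a regular one \cite{Ri}, \cite[\S6.2]{BK}. Pulling back a line bundle does not change its cohomology, so all normal embeddings are covered.

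\subsection{The regular case}

For $\sigma\in\cE$, including $\sigma=0$, put
\[
I_\sigma=\{\alpha\in\Delta:\alpha|_\sigma\ne0\},\qquad
\Sigma_\sigma=\{\nu\in h+\cX:\la\nu,n\ra>h(n)\text{ for every ray $n$ of }\sigma\}.
\]
The set $\Sigma_\sigma$ is an upper subset of $\Lambda$ and is $I_\sigma$-bounded. Call the pair $(\sigma,\nu)$ \emph{admissible} if
\[
\nu\in\Sigma_\sigma\quad\text{and}\quad J(\nu)\subset I_\sigma .
\]
Order the rays, and let $[\tau:\sigma]$ be the incidence signs. Let $C_h(\nu)$ be the complex whose basis consists of the cones $\sigma$ with $(\sigma,\nu)$ admissible, placed in degree $\dim\sigma$. Its differential is $\sigma\mapsto\sum_\tau[\tau:\sigma]\,\tau$, with non-admissible terms omitted. Let $\Supp(h)$ be the set of $\nu$ for which $C_h(\nu)$ is not acyclic.

If $k$ is a field, let $F_\nu$ be $H^*(Y,\cL_\nu)$ with zero differential. If $k=\Z$, let $F_\nu$ be a bounded complex of finitely generated free abelian groups, graded by the characters of $\bT$, with cohomology $H^*(Y,\cL_\nu)$. A \emph{twisting} is a family of $\bT$-linear maps of degree $1$,
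\[
d_{\nu'\nu}:F_\nu\to F_{\nu'}\quad(\nu'\preceq\nu),\qquad\text{with}\qquad
\sum_{\nu'\,:\,\nu''\preceq\nu'\preceq\nu}d_{\nu''\nu'}\,d_{\nu'\nu}=0 ,
\]
where $d_{\nu\nu}$ is the differential of $F_\nu$. It defines a complex
\[
\cF_h=\bigoplus_\nu C_h(\nu)\otimes F_\nu,\qquad
\sigma\otimes x\longmapsto\sum_\tau[\tau:\sigma]\,\tau\otimes x+(-1)^{\dim\sigma}\sum_{\nu'\preceq\nu}\sigma\otimes d_{\nu'\nu}x ,
\]
again with non-admissible terms omitted.

By Lemma~\ref{lem:fin}, only finitely many admissible pairs have their weight below a given weight. So the last sum is finite. For the same reason, the weights of admissible pairs can be numbered $\nu_0,\nu_1,\dots$ so that $\nu_a<\nu_b$ implies $a<b$. This gives an increasing filtration of $\cF_h$ with quotients $C_h(\nu_a)\otimes F_{\nu_a}$. Their cohomology groups are the $\bG$-modules
\[
E^i_h(\nu)=\mathbb H^i(Y,C_h(\nu)\otimes\cL_\nu).
\]
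Over a field, $E^i_h(\nu)=\bigoplus_jH^j(C_h(\nu))\otimes H^{i-j}(Y,\cL_\nu)$.

\begin{thm}\label{thm:main}
Let $k$ be $\Z$ or any field. There is a twisting $d$, independent of $\cE$ and $h$, with the following properties.
\begin{itemize}
\item[(a)] For every regular embedding $X$ of $G$, every $h$ and every $i$, there is an isomorphism of $\bT$-modules
\[
H^i(X,\cL_h)\simeq H^i(\cF_h).
\]
\item[(b)] The spectral sequence of the filtered complex $\cF_h$ is a convergent spectral sequence of $\bG$-modules
\[
E_1=\bigoplus_\nu E^*_h(\nu)\ \Longrightarrow\ H^*(X,\cL_h).
\]
If $X$ is complete, then $\Supp(h)$ is finite.
\item[(c)] For every finite convex set $\Sigma$, the complex $(\bigoplus_{\nu\in\Sigma}F_\nu,d)$ computes the cohomology of the sheaf $\cA\la\Sigma\ra$, which is supported on $Y\subset\oX$.
\end{itemize}
\end{thm}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item For a convex set $\Sigma$, let $\cF_h(\Sigma)$ be the subquotient of $\cF_h$ formed by the terms with $\nu\in\Sigma$. It is acyclic if $\Sigma$ misses $\Supp(h)$. A convex set is the difference of two lower sets, so $\cF_h(\Sigma)$ has the same cohomology as $\cF_h$ whenever $\Sigma\supset\Supp(h)$. For complete $X$ we thus obtain a complex of finite rank. Over a field, it determines the composition factors of every $H^i(X,\cL_h)$.
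\item If $k=\Z$, then $X$ and $\cF_h$ are flat. Hence $\cF_h\otimes A$ computes $H^*(X_A,\cL_h)$ for every ring $A$.
\end{enumerate}

The complexes $C_h(\nu)$ compute the topological groups that appear in \cite{T1}. Put $V(h,\nu)=\{n\in|\cE|:\la\nu,n\ra>h(n)\}$.

\begin{lem}\label{lem:top}
Let $\nu\in h+\cX$ and $V=V(h,\nu)$. Then
\[
H^j(C_h(\nu))=
\begin{cases}
H^j(|\cE|,V;k)&\text{if $\nu$ is dominant,}\\
H^{j-1}\bigl(V,\,V\cap\bigcup_{\alpha\in J(\nu)}\alpha^\perp;\,k\bigr)&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
Let $\cE'$ be the subfan of cones $\sigma$ with $\nu\in\Sigma_\sigma$. Write a point of $V$ in terms of the rays of a cone containing it, and shrink to zero the coefficients of the rays outside $\cE'$. This deforms $V$ onto $|\cE'|\setminus\{0\}$ and preserves each $\alpha^\perp$.

Since $\alpha\ge0$ on $|\cE|$, the set $|\cE'|\cap\alpha^\perp$ is the union of the cones of $\cE'$ with $\alpha\notin I_\sigma$. Up to a shift by one, $C_h(\nu)$ is therefore the augmented cochain complex of the simplicial complex $\cE'$ in the first case, and the relative cochain complex in the second. Finally, $|\cE|$ is contractible.
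\end{proof}

\emph{In the rest of Section 2, $k$ is a field.} We say that $\cL_h$ is \emph{untwisted in degree $i$} if $E_\infty=E_1$ in total degree $i$. Then $H^i(X,\cL_h)$ has a $\bG$-stable filtration with quotients $E^i_h(\nu)$. For complete $X$, the condition is equivalent to $\dim H^i(X,\cL_h)=\sum_\nu\dim E_h^i(\nu)$.

\begin{cor}\label{cor:reg}
\begin{itemize}
\item[(a)] Every $\cL_h$ is untwisted in degrees $i\le2$. In these degrees $H^i(X,\cL_h)$ has a good filtration, with quotients
\[
H^i(|\cE|,V(h,\mu);k)\otimes\bigl(H^0(\mu)\boxtimes H^0(\mu)^\iota\bigr),\qquad \mu\in\Lambda^+\cap(h+\cX).
\]
\item[(b)] If $p=0$, or if all simple factors of $G$ have type $A_1$, then $d=0$ and every $\cL_h$ is untwisted in all degrees.
\item[(c)] Suppose that $p=0$, or that $X$ is complete and $\Supp(h)$ lies in a convex set of small weights. Then, as $\bG$-modules,
\[
H^i(X,\cL_h)\simeq\bigoplus_{\mu\in\Lambda^+}\ \bigoplus_{w\in W}H^{i-2l(w)}(C_h(w*\mu))\otimes\End L(\mu).
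\]
\end{itemize}
\end{cor}

We have $J(w*\mu)=\{\alpha\in\Delta:w^{-1}\alpha<0\}$. So for $k=\mathbb C$ and complete $X$, part (c) and Lemma~\ref{lem:top} give exactly \cite[Thm.~2.1]{T1}.

\begin{proof}
(a) Suppose that $\nu$ is not dominant. Then $F_\nu$ lies in degrees $\ge2$ by (F1), and $C_h(\nu)$ lies in degrees $\ge1$. So only dominant weights contribute in total degree $\le2$.

If $\nu$ is dominant, so is every $\nu'\preceq\nu$. Then $F_\nu$ and $F_{\nu'}$ lie in degree $0$, so $d_{\nu'\nu}=0$, and $C_h(\nu)\otimes F_\nu$ is a subcomplex of $\cF_h$. Hence all differentials of the spectral sequence that start in degree $\le2$ vanish.

(b) Each $H^*(\nu)$ lies in a single degree, by (F2) or because $G/B$ is a product of projective lines. So each $F_\nu$ lies in an even degree, while $d$ is odd.

(c) For $p=0$, use (b), (F2) and complete reducibility. Otherwise let $\Sigma$ be the given convex set. The same parity argument shows that $d$ vanishes on $\Sigma$. By Remark~1 and a count of dimensions, $\cL_h$ is untwisted in all degrees. The simple modules that occur are both induced modules and Weyl modules, so there are no extensions between them \cite[II.4.13]{J}.
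\end{proof}

\subsection{The twisting cannot be omitted}

Parts (a) and (b) of the corollary are optimal.

\begin{thm}\label{thm:fail}
Let $p>0$, and let $\alpha$ be a simple root of a simple factor of $G$ of rank at least $2$. On every regular compactification $X$ of $G$, the linear function $h=-(p+1)\alpha$ satisfies
\[
\dim H^3(X,\cL_h)<\sum_\nu\dim E^3_h(\nu).
\]
Hence all line bundles on a regular compactification are untwisted in all degrees if and only if $p=0$ or all simple factors of $G$ have type $A_1$.
\end{thm}

\begin{proof}
Let $\Sigma=\{-c\alpha:1\le c\le p\}$. For $\nu\in\Sigma$ we have $J(\nu)=\{\alpha\}$, and $\nu-h$ is a positive multiple of $\alpha$. So $C=C_h(\nu)$ does not depend on $\nu\in\Sigma$. The set $V(h,\nu)=\mathcal C^+\setminus\alpha^\perp$ is contractible, so by Lemma~\ref{lem:top} the cohomology of $C$ is $k$, in degree $1$. By (F4), applied to $c=1$ and $c=p$,
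\[
\sum_{\nu\in\Sigma}\dim E^3_h(\nu)=\sum_{c=1}^p\dim H^2(Y,\cL_{-c\alpha})\ge2 .
\]
The function $\dim H^3$ is subadditive on short exact sequences of complexes. It therefore suffices to prove that $\dim H^3(\cF_h(\Sigma))\le1$.

We have $\cF_h(\Sigma)=C\otimes(\bigoplus_{\nu\in\Sigma}F_\nu,d)$. By Theorem~\ref{thm:main}(c), its third cohomology group is $H^2(\oX,\cA\la\Sigma\ra)$. With $X'=\bigcap_{\beta\ne\alpha}D_\beta$,
\[
\cA\la\Sigma\ra=\cO_{X'}(-Y)/\cO_{X'}(-(p+1)Y).
\]
On the fibre $\PP^3$ of (W1), this sheaf restricts to $\cO(-2)/\cO(-2p-2)$. Its only cohomology there is $M=H^3(\PP^3,\cO(-2p-2))$, in degree $2$. Therefore
\[
H^2(\oX,\cA\la\Sigma\ra)=\Ind_{P^-\times P}^{G\times G}M=\Ind_{B^-\times B}^{G\times G}M .
\]
The weights of $M$ lie in $\Z\alpha\times\Z\alpha$. Since $\alpha$ has a neighbour in the Dynkin diagram, no non-zero multiple of $\alpha$ is dominant. Filtering $M$ by characters of $B^-\times B$, we see that the induced module has only the weight $0$. It is thus a trivial module, and its dimension is $\dim M^{P^-\times P}$ by Frobenius reciprocity.

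By Serre duality, an invariant of $M$ is an $SL_2\times SL_2$-invariant linear form $\varphi$ on the polynomials of degree $2p-2$ in $x_{11},x_{12},x_{21},x_{22}$. It is determined by its values on the monomials of weight zero,
\[
m_j=(x_{11}x_{22})^j(x_{12}x_{21})^{p-1-j}\qquad(0\le j\le p-1).
\]
It also vanishes on the image of the derivation $x_{11}\,\partial/\partial x_{21}+x_{12}\,\partial/\partial x_{22}$. For $0\le j\le p-2$, this derivation sends $x_{11}^j\,x_{22}^{j+1}\,x_{12}^{p-2-j}\,x_{21}^{p-1-j}$ to $(j+1)(m_j-m_{j+1})$. So all the $\varphi(m_j)$ are equal, and $\dim M^{P^-\times P}\le1$.
\end{proof}

\subsection{The wonderful case}

Let $G$ be adjoint, $X=\oX$ and $h=\lambda\in\Lambda$. The cones correspond to the subsets $I\subset\Delta$. Write $\nu=\lambda+\sum c_\alpha\alpha$ with $c_\alpha\in\Z$. The pair $(I,\nu)$ is admissible when $J(\nu)\subset I\subset\{\alpha:c_\alpha>0\}$. The complex of an interval of subsets is acyclic unless the interval has one element. Hence
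\begin{equation}\label{eq:supp}
\Supp(\lambda)=\Bigl\{\nu=\lambda+\sum c_\alpha\alpha\ :\ c_\alpha>0\iff\la\nu,\alpha^\vee\ra<0\Bigr\},
\end{equation}
and $E^i_\lambda(\nu)=H^{i-|J(\nu)|}(Y,\cL_\nu)$ for $\nu\in\Supp(\lambda)$.

\begin{thm}\label{thm:wond}
Let $k$ be any field.
\begin{itemize}
\item[(a)] $H^1(\oX,\cL_\lambda)=H^2(\oX,\cL_\lambda)=0$ for all $\lambda$.
\item[(b)] $H^3(\oX,\cL_\lambda)\neq0$ if and only if $s_\alpha*\mu\in\Supp(\lambda)$ for some $\alpha\in\Delta$ and $\mu\in\Lambda^+$. This condition does not involve $p$.
\item[(c)] If $\lambda$ is small, then $H^i(\oX,\cL_\lambda)$ is a direct sum of modules $\End L(\mu)$. The multiplicity of $\End L(\mu)$ is the number of $w\in W$ with $w*\mu\in\Supp(\lambda)$ and $2l(w)+|J(w*\mu)|=i$.
\item[(d)] Let $\nu=w*\mu$ with $\mu$ dominant, and let $\lambda=\nu-\sum_{\alpha\in J(\nu)}\alpha$. For every simple module $L$ and every $a$,
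\[
[H^a(\nu):L]=\bigl[H^{a+l(w)+|J(\nu)|}(\oX,\cL_\lambda):L\boxtimes L(\mu)^*\bigr].
\]
\end{itemize}
\end{thm}

\begin{proof}
Part (a) follows from Corollary~\ref{cor:reg}(a) and \eqref{eq:supp}. For $p=0$, parts (b) and (c) follow from Corollary~\ref{cor:reg}(c). Since $\oX$ and $\cL_\lambda$ are defined over $\Z$, semicontinuity shows that $\dim H^i(\oX,\cL_\lambda)$ is at least its value in characteristic $0$.

(b) Semicontinuity gives one implication. Conversely, let $H^3\ne0$. By (F1), some $\nu\in\Supp(\lambda)$ has $J(\nu)=\{\alpha\}$ and $H^1(\nu)\neq0$. Put $b=-\la\nu,\alpha^\vee\ra-1$. The module $H^1(\nu)$ is induced from $H^1(P^-/B^-,\nu)$, whose weights are the $\nu+c\alpha$ with $1\le c\le b$. So one of these weights, $\mu=\nu+c\alpha$, is dominant. Then $s_\alpha*\mu=\nu+(b-c)\alpha$ and $J(s_\alpha*\mu)=\{\alpha\}$. By \eqref{eq:supp}, $s_\alpha*\mu\in\Supp(\lambda)$.

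(c) Let $\nu\in\Supp(\lambda)$ and $x=\nu+\rho$. By (F1) we may ignore $\nu$ if $x$ is orthogonal to a simple root. Otherwise \eqref{eq:supp} shows that $\lambda-\nu$ is a sum of roots $\gamma$ with $\la x,\gamma^\vee\ra>0$. Choose $v\in W$ with $vx$ dominant. These roots have $v\gamma>0$, so $vx\le v(\lambda+\rho)$. Pairing with the highest coroot of each simple factor shows that $\nu$ is small.

By (F2), $\sum_\nu\dim E^i_\lambda(\nu)$ is now the same as in characteristic $0$, where it equals $\dim H^i$. Semicontinuity forces $\cL_\lambda$ to be untwisted in all degrees. We conclude as in Corollary~\ref{cor:reg}(c).

(d) Clearly $\nu\in\Supp(\lambda)$. Let $\nu'=\lambda+\sum c_\alpha\alpha$ be another element of $\Supp(\lambda)$, with $\nu'+\rho$ orthogonal to no simple root. The coefficient of $\alpha$ in $\nu'-\nu$ is $c_\alpha$ or $c_\alpha-1$. It is thus $\ge0$ for $\alpha\in J(\nu')$, and $\le0$ otherwise. So $\nu-\nu'$ has non-negative scalar product with $\nu'+\rho$, and
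\[
|\nu'+\rho|<|\nu+\rho|=|\mu+\rho|.
\]
By (F3), the module $L\boxtimes L(\mu)^*$ occurs in $E_1$ only in the column of $\nu$. No differential can cancel it, and (F3) gives its multiplicity there.
\end{proof}

\noindent\textbf{Examples.}
\begin{enumerate}
\item The bound $p$ in (c) cannot be replaced by $p+1$. For $G=PGL_2$ and $\lambda=p\,\omega_\alpha$, the module $H^0(\oX,\cL_\lambda)$ has the non-semisimple quotient $H^0(Y,\cL_\lambda)$.
\item Parts (a) and (b) do not extend to degree $4$. Over $\mathbb C$, the group $H^4(\oX,\cL_\lambda)$ always vanishes \cite[\S2.2]{T1}. Take $G=PGL_3$, any $p>0$, and $\nu=-q\alpha$ with $q=p^n\ge3$. Then $\nu=w*\mu$ with $l(w)=2$ and $J(\nu)=\{\alpha\}$. By (d) and (F4), $H^4(\oX,\cL_{-(q+1)\alpha})\ne0$.
\end{enumerate}

The proof of Theorem~\ref{thm:main} has three steps. We first resolve $\cL_h$ along the orbits of $G\times G$. We then construct the twisting and use it to describe each term of the resolution. Finally we put the terms together. From now on $k$ is again $\Z$ or a field.

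\section{Cohomology with support in the orbits}

\subsection{The Grothendieck--Cousin complex}

If $\sigma$ is a face of $\tau$, then $\Sigma_\tau$ is an upper subset of $\Sigma_\sigma$, so there is a projection $k[\Sigma_\sigma]\to k[\Sigma_\tau]$. For a covariant functor $M_\sigma$ on the cones, $\Tot_\sigma M_\sigma$ denotes $\bigoplus_\sigma M_\sigma[-\dim\sigma]$, made into a complex with the incidence signs.

\begin{pro}\label{pro:cousin}
The complex $\Tot_\sigma k[\Sigma_\sigma]$ computes $R\Gamma(Z,\cO_Z(h))$. Moreover, equivariantly for $\bG$,
\[
R\pi_*\cL_h\simeq\Tot_\sigma\cA\la\Sigma_\sigma\ra .
\]
\end{pro}

\begin{proof}
Let $Z_n$ be the toric divisor of the ray $n$, and let $\cO_Z(*Z_n)$ be the sheaf of functions with poles along it. Take the tensor product, over all rays, of the two-term complexes
\[
\cO_Z(*Z_n)\to\cO_Z(*Z_n)/\cO_Z .
\]
It is a resolution of $\cO_Z$, as one checks on the charts $\mathbb A^a\times\mathbb G_m^b$. Tensor it with $\cO_Z(h)$. The terms are indexed by sets of rays, and vanish unless these rays span a cone $\sigma$. The term of $\sigma$ is the direct image of the module $k[\Sigma_\sigma]$ from the affine chart $Z_\sigma$. This proves the first claim.

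Since $\cA$ is flat over $S$, we may pull the resolution back to $\Spec_{\oX}\cA\times_{\mathbb A^\Delta}Z$ and descend it to a resolution of $\cL_h$. The term of $\sigma$ is the direct image of a quasi-coherent sheaf on $X_\sigma$, which is affine over both $X$ and $\oX$. So this term is acyclic for $\pi_*$, and its direct image is $\cA\la\Sigma_\sigma\ra$.
\end{proof}

\subsection{Partial \v Cech complexes}

For $\alpha\in\Delta$, choose an ordered basis $\mathcal B_\alpha$ of $R_{\omega_\alpha}$ consisting of $\bT$-eigenvectors. For $I\subset\Delta$, put
\[
K_\alpha=\Bigl(\bigoplus_{f\in\mathcal B_\alpha}R_f\to\bigoplus_{f<f'}R_{ff'}\to\cdots\Bigr),\qquad K_I=\bigotimes_{\alpha\in I}K_\alpha .
\]
The complex $K_\alpha$ starts in degree $0$, the tensor product is over $R$, and $K_\emptyset=R$. We write $\delta$ for the differential. The augmentations $R\to K_\alpha$ give compatible maps $K_I\to K_{I'}$ for $I\subset I'$. By Lemma~\ref{lem:free}, the $K_I$ are bounded complexes of flat graded $S$-modules.

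\begin{lem}\label{lem:K}
Let $\Sigma$ be a convex set.
\begin{itemize}
\item[(a)] $K_\Delta\la\Sigma\ra$ computes $R\Gamma(\oX,\cA\la\Sigma\ra)$, functorially in the module $k[\Sigma]$.
\item[(b)] If $t_\beta$ acts bijectively on $k[\Sigma]$ for all $\beta\notin I$, then $K_I\la\Sigma\ra\to K_\Delta\la\Sigma\ra$ is a quasi-isomorphism.
\item[(c)] If $J(\nu)\not\subset I$, then $K_I\la\{\nu\}\ra$ is acyclic. If $J(\nu)\subset I$, then it maps quasi-isomorphically to $K_\Delta\la\{\nu\}\ra\simeq R\Gamma(Y,\cL_\nu)$.
\item[(d)] If $\Sigma$ is $I$-bounded and $\nu\in\Sigma$, then $(\m^nK_I)_\nu\otimes e_\nu=0$ in $K_I\la\Sigma\ra$ for large $n$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For each $\alpha$, the open sets $\oX_f$ with $f\in\mathcal B_\alpha$ cover $\oX$. Every summand of $K_\Delta$ is $R_g=\Gamma(\oX_g,\cA)$ with $g$ of regular dominant degree. So $K_\Delta\la\Sigma\ra$ is the multiple \v Cech complex of $\cA\la\Sigma\ra$ for these covers, and all the open sets that occur in it are affine.

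(b) Let $R_g$ be a summand of $K_I$. Thus $g$ is a product of elements of the $\mathcal B_\alpha$ with $\alpha\in I$, at least one from each. Let $\gamma$ be the sum of the positive roots spanned by $\Delta\setminus I$. For large $n$, the element $g'=g^nt^\gamma$ has regular dominant degree. Hence
\[
R_g[t_\beta^{-1}:\beta\notin I]=R_{g'}=\Gamma(\oX_{g'},\cA),
\]
with $\oX_{g'}$ affine. Each $\mathcal B_\beta$ generates $\cL_{\omega_\beta}$, so it generates the unit ideal of $R_{g'}$. Therefore $R_{g'}\to R_{g'}\otimes_RK_{\Delta\setminus I}$ is a quasi-isomorphism.

It follows that the cone of $K_I\to K_\Delta$ becomes acyclic once the $t_\beta$ with $\beta\notin I$ are inverted. It is a bounded complex of flat modules, so it stays acyclic after tensoring with $k[\Sigma]$.

(c) Let $\cA^+=\bigoplus_{\mu\in\Lambda^+}\cL_\mu|_Y$. By Kempf's theorem and Lemma~\ref{lem:free}, this sheaf has no higher cohomology, and its ring of sections is $R/\m R$. A localization $\cA^+_g$ is a direct limit of copies of $\cA^+$. So the terms of the complex of sheaves $\cA^+\otimes_RK_I$ have no higher cohomology, and its complex of sections is $K_I/\m K_I$.

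Locally on $Y$, the sheaf $\cA^+$ is the monoid algebra $\cO_Y[\Lambda^+]$, in which $\mathcal B_\alpha$ generates the principal ideal of the monomial $\omega_\alpha$. Hence $\cA^+\otimes_RK_I$ resolves the sheaf obtained by inverting these monomials for $\alpha\in I$. That sheaf is $\bigoplus_{J(\nu)\subset I}\cL_\nu|_Y$. These identifications are compatible with enlarging $I$, and (c) follows by taking the part of degree $\nu$.

(d) Let $\mathfrak a=(t_\alpha:\alpha\in I)$, and choose $c$ with $\mathfrak a^ce_\nu=0$. By Lemma~\ref{lem:free}, the degrees occurring in $R/\mathfrak aR$ are sums of a dominant weight and of simple roots outside $I$. So $\eta_I$ is non-negative on them. The elements inverted in $K_I$ have degrees on which $\eta_I$ vanishes. Hence $\eta_I$ is non-negative on the degrees of $K_I/\mathfrak aK_I$, and bounded below on those of $K_I/\mathfrak a^cK_I$.

Now $(\m^nK_I)_\nu$ is spanned by elements $t^\gamma y$ with $\hgt\gamma=n$ and $y$ of degree $\nu-\gamma$. If $t^\gamma\notin\mathfrak a^c$, then $\la\gamma,\eta_I\ra\ge2n-b$ for a constant $b$. For large $n$ this forces $y\in\mathfrak a^cK_I$. In both cases $t^\gamma y\otimes e_\nu=0$.
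\end{proof}

\section{Filtration of the cohomology with support}

\subsection{Construction of the twisting}

By Lemma~\ref{lem:K}(c), the complex $K_I/\m K_I$ is quasi-isomorphic to $\bigoplus_{J(\nu)\subset I}F_\nu$. We lift this description modulo every power of $\m$, for all $I$ at once.

\begin{pro}\label{pro:twist}
There are a twisting $d$ and $\bT$-linear maps $\phi_n:F_\nu\to(K_{J(\nu)})_\nu$ of degree $0$, for $n\ge1$ and $\nu\in\Lambda$, with the following properties. The map $\phi_1$ induces a quasi-isomorphism $F_\nu\to K_{J(\nu)}\la\{\nu\}\ra$. For $x\in F_\nu$ we have, modulo $\m^nK_{J(\nu)}$,
\begin{equation}\label{eq:phi}
\phi_{n+1}(x)\equiv\phi_n(x),\qquad
\delta\phi_n(x)\equiv\sum_{\nu'\preceq\nu,\ \hgt(\nu-\nu')<n}t^{\nu-\nu'}\phi_n(d_{\nu'\nu}x).
\end{equation}
\end{pro}

\begin{proof}
Give $F_\nu$ the $\Lambda$-degree $\nu$, and put
\[
M_I=K_I\oplus\bigoplus_{J(\nu)\subset I}S\otimes_kF_\nu[1].
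\]
By an \emph{operator} we mean a family of $S$-linear endomorphisms of the $M_I$ of cohomological degree $1$. We require that they preserve the $\Lambda$-grading and the $\bT$-weights, and commute with the maps $M_I\to M_{I'}$. Once an operator is given on the $K_I$, it is determined by maps $F_\nu\to(M_{J(\nu)})_\nu$, and these can be chosen freely.

We construct operators $\partial_n$, equal to $\delta$ on the $K_I$, such that
\[
\partial_n^2\equiv0\quad\text{and}\quad\partial_{n+1}\equiv\partial_n\pmod{\m^n}.
\]
All choices are made one $\bT$-weight at a time.

The complex $F_\nu$ is free over the principal ideal domain $k$, and has the same cohomology as $K_{J(\nu)}\la\{\nu\}\ra$. So there is a quasi-isomorphism from the first to the second. Let $\phi_1$ be a linear lift of it, and put $\partial_1x=\phi_1(x)-d_{\nu\nu}x$. Modulo $\m$ we get a differential $\bar\partial$, which makes $M_I/\m M_I$ the mapping cone of $\bigoplus_{J(\nu)\subset I}F_\nu\to K_I/\m K_I$. This cone is acyclic by Lemma~\ref{lem:K}(c).

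Suppose that $\partial_n$ has been constructed. Fix $\nu$ and put $J=J(\nu)$. By flatness,
\[
Q=\m^nM_J/\m^{n+1}M_J=(\m^n/\m^{n+1})\otimes_k(M_J/\m M_J),
\]
so $(Q,\bar\partial)$ is acyclic. The square $\partial_n^2$ induces a map $\theta:F_\nu\to Q_\nu$. Since $\partial_n^2$ commutes with $\partial_n$ and vanishes on $K_J$, we have $\bar\partial\theta=-\theta d_{\nu\nu}$. A chain map from a bounded free complex to an acyclic complex is null-homotopic. Hence
\[
\theta=\bar\partial\varepsilon-\varepsilon d_{\nu\nu}
\]
for some $\varepsilon:F_\nu\to Q_\nu$.

Lift $\varepsilon$ to $(\m^nM_J)_\nu$. Doing this for all $\nu$ defines an operator $\varepsilon$ that vanishes on the $K_I$. Put $\partial_{n+1}=\partial_n-\varepsilon$. Since $\varepsilon^2\equiv0$ modulo $\m^{2n}$, we get for $x\in F_\nu$
\[
\partial_{n+1}^2x\equiv\theta x-\bar\partial\varepsilon x+\varepsilon d_{\nu\nu}x=0\pmod{\m^{n+1}} .
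\]
This completes the induction.

Finally, the shape of $(M_{J(\nu)})_\nu$ allows us to write
\[
\partial_nx=\phi_n(x)-\sum_{\nu'\preceq\nu}t^{\nu-\nu'}\otimes d^{(n)}_{\nu'\nu}x .
\]
The map $d^{(n)}_{\nu'\nu}$ is independent of $n$ for $n>\hgt(\nu-\nu')$. Call it $d_{\nu'\nu}$. The two components of $\partial_n^2\equiv0$ give \eqref{eq:phi} and the relations of a twisting.
\end{proof}

\subsection{Comparison on bounded sets}

Let $\Sigma$ be $I$-bounded. By Lemma~\ref{lem:fin}, the twisting defines a differential on
\[
F_I(\Sigma)=\bigoplus_{\nu\in\Sigma,\ J(\nu)\subset I}F_\nu .
\]
Define $\phi:F_I(\Sigma)\to K_I\la\Sigma\ra$ on $F_\nu$ by $\phi(x)=\phi_n(x)\otimes e_\nu$ for large $n$. By \eqref{eq:phi} and Lemma~\ref{lem:K}(d), this is a well-defined chain map. It commutes with enlarging $I$, whenever both sides are defined. It also commutes with the inclusions and projections attached to lower subsets.

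\begin{pro}\label{pro:comp}
For every $I$-bounded set $\Sigma$, the map $\phi:F_I(\Sigma)\to K_I\la\Sigma\ra$ is a quasi-isomorphism.
\end{pro}

\begin{proof}
For a single weight this follows from Lemma~\ref{lem:K}(c) and the choice of $\phi_1$. Both sides have exact sequences of the form \eqref{eq:ses}. So the claim holds for finite $\Sigma$, by induction.

Suppose next that $\Sigma$ has a greatest element $\xi$. The set $\Sigma'=\{\nu\in\Sigma:\hgt(\xi-\nu)\ge n\}$ is a lower subset with finite complement, and $k[\Sigma']=\m^ne_\xi$. For large $n$ we have $F_I(\Sigma')=0$ by Lemma~\ref{lem:fin}. We also have $K_I\la\Sigma'\ra=0$, by Lemma~\ref{lem:K}(d) and \eqref{eq:ses}. So we are reduced to the finite case.

In general, enumerate $\Sigma$ as $\xi_1,\xi_2,\dots$, and let $\Sigma_a$ be the lower subset generated by $\xi_1,\dots,\xi_a$. Each $\Sigma_a\setminus\Sigma_{a-1}$ is empty or has the greatest element $\xi_a$. So the claim holds for every $\Sigma_a$, and hence for their union.
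\end{proof}

\section{End of the proof of the main theorem}

We take the twisting of Proposition~\ref{pro:twist}. Its construction involves neither $\cE$ nor $h$.

\subsection{The complex}

A finite convex set is $\Delta$-bounded. So part (c) of Theorem~\ref{thm:main} follows from Proposition~\ref{pro:comp} and Lemma~\ref{lem:K}(a).

For any convex set $\Sigma$ we have $\cF_h(\Sigma)=\Tot_\sigma F_{I_\sigma}(\Sigma_\sigma\cap\Sigma)$. Put
\[
\cK_h(\Sigma)=\Tot_\sigma K_{I_\sigma}\la\Sigma_\sigma\cap\Sigma\ra .
\]
Each $\Sigma_\sigma\cap\Sigma$ is $I_\sigma$-bounded, and there are finitely many cones. So Proposition~\ref{pro:comp} gives quasi-isomorphisms
\begin{equation}\label{eq:qis}
\cF_h(\Sigma)\to\cK_h(\Sigma),
\end{equation}
compatible with lower subsets.

If $\beta\notin I_\sigma$, then $\beta$ vanishes on $\sigma$, so $t_\beta$ acts bijectively on $k[\Sigma_\sigma]$. By Lemma~\ref{lem:K}(b), both maps in
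\begin{equation}\label{eq:chain}
\cF_h\to\cK_h(\Lambda)\to\Tot_\sigma K_\Delta\la\Sigma_\sigma\ra
\end{equation}
are therefore quasi-isomorphisms. The last complex computes $H^*(X,\cL_h)$, by Proposition~\ref{pro:cousin} and Lemma~\ref{lem:K}(a). This proves (a).

\subsection{The group action}

Let $\mathcal D$ be the algebra of distributions of $\bG$. It acts on the sections of a linearized quasi-coherent sheaf over any open set, stable or not. On cohomology this is the action derived from that of $\bG$ (see \cite[\S11]{Ke}). Thus $\mathcal D$ acts on the $K_I$. The action is $S$-linear because the $t_\alpha$ are invariant. So the $\cK_h(\Sigma)$ are complexes of $\bT$-graded $\mathcal D$-modules, and the second map of \eqref{eq:chain} is $\mathcal D$-linear.

Let $\Lambda_a$ be the lower subset of $\Lambda$ generated by $\nu_0,\dots,\nu_a$. The filtration of $\cF_h$ is given by the subcomplexes $\cF_h(\Lambda_a)$. It is exhaustive and bounded below, so its spectral sequence converges. By \eqref{eq:qis}, this spectral sequence agrees from $E_1$ on with that of the subcomplexes $\cK_h(\Lambda_a)$. It is therefore a spectral sequence of $\mathcal D$-modules.

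It remains to identify the $\mathcal D$-module structure of the column of $\nu=\nu_a$. The weight $\nu$ is the greatest element of $\Lambda_a\setminus\Lambda_{a-1}$, and the only one that occurs in an admissible pair. We have $\mathcal D$-linear maps
\[
\cK_h(\Lambda_a\setminus\Lambda_{a-1})\to\cK_h(\{\nu\})\leftarrow C_h(\nu)\otimes K_{J(\nu)}\la\{\nu\}\ra\to C_h(\nu)\otimes K_\Delta\la\{\nu\}\ra .
\]
The first is a quasi-isomorphism by \eqref{eq:qis}, and the other two by Lemma~\ref{lem:K}(c). So the column is $E^*_h(\nu)$ with its natural action.

Among $\bG$-modules, submodules and morphisms for $\bG$ are the same as those for $\mathcal D$ and $\bT$ together \cite[II.1.20]{J}. Hence we have a spectral sequence of $\bG$-modules.

\subsection{Finiteness}

Suppose that $X$ is complete. Then $Z\to\mathbb A^\Delta$ is proper. By Proposition~\ref{pro:cousin}, the complex $N=\Tot_\sigma k[\Sigma_\sigma]$ has finitely generated cohomology over $S$. So it is quasi-isomorphic to a bounded complex of finitely generated free graded $S$-modules. These are sums of modules $N_\lambda=k[\{\nu:\nu\le\lambda\}]$, with $\lambda$ in a finite set.

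For $J\subset\Delta$, put $\Gamma_J=\bigotimes_{\alpha\in J}(S\to S_{t_\alpha})$. The complex $\Gamma_J\otimes_Sk[\Sigma_\sigma]$ equals $k[\Sigma_\sigma]$ if $J\subset I_\sigma$, and is acyclic otherwise. Hence $C_h(\nu)$ is quasi-isomorphic to $(\Gamma_{J(\nu)}\otimes_SN)_{-\nu}$.

On the other hand, $(\Gamma_{J(\nu)}\otimes_SN_\lambda)_{-\nu}$ is acyclic unless $\nu-\lambda=\sum c_\alpha\alpha$ with $c_\alpha>0$ exactly for $\alpha\in J(\nu)$. In that case $\nu-\lambda$ has non-positive scalar product with $\nu$, so $|\nu|\le|\lambda|$. Thus $\Supp(h)$ is finite. This proves (b), and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
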